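\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\zk}{\mathcal{Z}_{K}}
\newcommand{\zkp}{\mathcal{Z}_{K'}}
\newcommand{\zf}{\mathcal{Z}_{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rH}{\widetilde{H}}

\title[Moment-angle manifolds of odd dimensional spheres]{Diffeomorphism types of moment-angle manifolds associated to odd dimensional spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the moment-angle manifold associated to a PL triangulation of $S^{2n+1}$ is determined up to diffeomorphism by the $n$-skeleton of the triangulation and one stable homotopy class. As a special case, triangulations of $S^3$ with a generic graph of missing edges have moment-angle manifolds that are classified by their cohomology rings, although exponentially many triangulations can give the same manifold.
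\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Moment-angle manifolds are closed manifolds built from triangulations of spheres. They occur as intersections of Hermitian quadrics, as the spaces underlying many non-K\"ahler complex manifolds, and as principal torus bundles over toric manifolds. A basic problem is to decide how much of the triangulation is remembered by the manifold. In this paper we show that, for an odd dimensional sphere, the upper half of the triangulation contributes only a single stable homotopy class.

Let $K$ be a simplicial complex with vertex set $[m]=\{1,\ldots,m\}$. Its \emph{moment-angle complex} is the polyhedral product
\[\zk=\bigcup_{\sigma\in K}\Bigl(\prod_{i\in\sigma}D^2\times\prod_{i\notin\sigma}S^1\Bigr)\subseteq (D^2)^m.\]
If $K$ is a PL triangulation of $S^{2n+1}$ then $\zk$ is a closed smooth manifold of dimension $m+2n+2$. The smooth structures are recalled in Section~\ref{sec:prelim}. This setting covers every even dimensional simple polytope and every triangulation of $S^3$. A \emph{missing face} of $K$ is a minimal subset of $[m]$ that is not in $K$.

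The loop spaces of these manifolds are now quite well understood. Stanton and Theriault~\cite{ST} proved that $\Omega\zk$ is homotopy equivalent to a product of spheres and loops on spheres for all triangulations of $S^2$ and $S^3$, and for neighbourly triangulations of $S^{2n+1}$. Stanton and Vylegzhanin~\cite{SV} proved the same for every $K$ after inverting finitely many primes.

As emphasised in~\cite{ST}, much less is known about the manifolds themselves. They have been identified for stacked spheres~\cite{McG,BM,GL,CFW} and for neighbourly odd dimensional spheres, first in the polytopal case~\cite{GL}, and recently up to homotopy in general~\cite{MT} and up to diffeomorphism in the starshaped case~\cite{KP}. They have also been identified for starshaped $3$-spheres whose only missing edges are two disjoint ones, or whose graph is chordal and has a vertex adjacent to all others~\cite{I,KP}. In each of these cases $\zk$ is a connected sum of products of spheres. For general polytopes, Bosio~\cite{Bo} asked when two moment-angle manifolds are the same, and found two combinatorial moves that preserve the diffeomorphism type.

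We prove a classification theorem that places no restriction on the odd dimensional PL sphere. If $K$ triangulates $S^{2n+1}$, let its \emph{completion} $F$ be the largest simplicial complex on $[m]$ that has the same $n$-skeleton as $K$. When $n=1$ this is the clique complex of the graph of $K$. The inclusion $K\subseteq F$ induces a map $\iota\colon\zk\to\zf$. It also defines a class $[K]$, up to sign, in the reduced stable homotopy group $\pi^s_{2n+1}(|F|)$.

\begin{theorem}
\label{thm:main}
Let $n\geq1$, and let $K$ and $K'$ be PL triangulations of $S^{2n+1}$ on $[m]$ with the same $n$-skeleton. Let $F$ be their common completion. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $[K]=\pm[K']$ in $\pi^s_{2n+1}(|F|)$;
\item there is a homotopy equivalence $h\colon\zk\to\zkp$ with $\iota'\circ h\simeq\iota$;
\item there is a diffeomorphism $h\colon\zk\to\zkp$ with $\iota'\circ h\simeq\iota$.
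\end{enumerate}
\end{theorem}

The neighbourly case is the one in which $F$ is a simplex. The class $[K]$ plays no role in many other cases.

\begin{corollary}
\label{cor:skeleton}
Let $K$ be a PL triangulation of $S^{2n+1}$ with $n\geq 1$. If $\pi^s_{2n+1}(|F|)=0$, for example if some vertex lies in no missing face of dimension at most $n$, then the $n$-skeleton of $K$ determines $\zk$ up to diffeomorphism.

In particular, the PL triangulations of $S^{2n+1}$ on $[m]$ with at most $k$ missing faces of dimension at most $n$ give a number of diffeomorphism types that is bounded in terms of $k$ and $n$ alone.
\end{corollary}

For triangulations of $S^3$ this leads to a complete classification in the generic case. The \emph{graph of missing edges} of $K$ is the graph formed by the missing edges and their endpoints. Call a non-empty graph \emph{generic} if, for every set $S$ of at most eight vertices and every vertex $x\notin S$, some neighbour of $x$ is neither in $S$ nor adjacent to a vertex of $S$. Almost all graphs are generic.

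\begin{theorem}
\label{thm:rigid}
Let $K$ and $K'$ be triangulations of $S^3$ whose graphs of missing edges are generic. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\zk$ and $\zkp$ are diffeomorphic;
\item $H^*(\zk;\Z)$ and $H^*(\zkp;\Z)$ are isomorphic graded rings;
\item the $1$-skeleta of $K$ and $K'$ are isomorphic.
\end{enumerate}
\end{theorem}

The cohomological rigidity theorems in~\cite{BEMPP,FMW} work by recovering the triangulation from the ring. That is impossible here, by the first part of the next result. The second part shows that the class $[K]$ cannot be left out of Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:examples}
\begin{enumerate}[label=(\alph*)]
\item Let $\Gamma$ be a non-empty graph without isolated vertices. There is a constant $c>0$ such that, for all large $m$, at least $c\,2^m/m^3$ non-isomorphic triangulations of $S^3$ on $[m]$ have $\Gamma$ as their graph of missing edges. Their moment-angle manifolds are all diffeomorphic.
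\item There are two triangulations of $S^3$ with the same $1$-skeleton whose moment-angle manifolds have non-isomorphic cohomology rings.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:main} follows the philosophy of Kreck's modified surgery~\cite{Kr}. His theorems do not apply directly, since $\iota$ is usually far from being connected up to the middle dimension of $\zk$. Instead we first do surgery on a bordism between the orbit spaces, where the relevant middle dimension is $n+1$. We then give up the torus action and improve the resulting bordism of moment-angle manifolds to an $h$-cobordism, using explicit embedded spheres of many different dimensions. Here we use the description of $\zk$ as the boundary of a thickened half, as in Gitler and L\'opez de Medrano~\cite{GL}. A determinant obstruction appears at the last step, and Alexander duality forces it to vanish.

\section{Preliminary material}
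\label{sec:prelim}

This section gathers the combinatorial, algebraic and geometric facts that will be needed. Homology has integer coefficients unless stated otherwise.
\medskip

\noindent
\textbf{Moment-angle complexes}.
For $I\subseteq[m]$, let $K_I$ be the full subcomplex of $K$ on $I$, and let $I^c=[m]\setminus I$. Define
\[\cU_K=\{z\in\C^m:\{i:z_i=0\}\in K\}.\]
The inclusion $\zk\to\cU_K$ is a homotopy equivalence~\cite[Theorem~4.7.5]{BP}. By~\cite{BBCG}, there is a homotopy equivalence
\begin{equation}\label{eq:BBCG}
\Sigma\zk\simeq\bigvee_{\emptyset\neq I\subseteq[m]}\Sigma^{|I|+2}|K_I|
\end{equation}
that is natural for inclusions of complexes on $[m]$. There is also a natural isomorphism
\begin{equation}\label{eq:ring}
H^k(\zk)\cong\bigoplus_{I\subseteq[m]}\rH^{k-|I|-1}(K_I).
\end{equation}
The product of the summands indexed by $I$ and $J$ is zero if $I\cap J\neq\emptyset$. Otherwise it is induced, up to sign, by the inclusion $K_{I\cup J}\subseteq K_I*K_J$~\cite[Theorem~4.5.8]{BP}.
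\medskip

\noindent
\textbf{Spheres with the same skeleton}.
If $K$ triangulates $S^{2n+1}$ then Alexander duality gives $\rH_j(K_I)\cong\rH^{2n-j}(K_{I^c})$. When $j=n$ this is given by linking numbers. Part (a) of the next lemma is a case of a theorem of Dancis~\cite{Dan}.

\begin{lemma}
\label{lem:skeleton}
Let $K$ and $K'$ be PL triangulations of $S^{2n+1}$ on $[m]$ with the same $n$-skeleton.
\begin{enumerate}[label=(\alph*)]
\item If $K\neq K'$ then some $(n+1)$-simplex belongs to exactly one of them.
\item For all $j$ and $s$, the sum of the ranks of $\rH_j(K_I)$ over the subsets $I\subseteq[m-1]$ with $|I|=s$ equals the corresponding sum for $K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $I$, the groups $\rH_j(K_I)$ and $\rH_j(K'_I)$ have the same rank if $j<n$, and hence by duality if $j>n$. If the $(n+1)$-skeleta agree then this also holds for $j=n$. But if $I$ is a minimal set belonging to only one of $K$ and $K'$, then one of $K_I$ and $K'_I$ is a simplex and the other is its boundary. This proves (a).

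For (b) only $j=n$ remains, and it suffices to compare the sums of the Euler characteristics $\chi(K_I)$ and $\chi(K'_I)$. The sum for $K$ depends only on the face numbers of $K_{[m-1]}$, and so only on those of $K$ and of the link of the vertex $m$. By the Dehn--Sommerville relations, the face numbers of a $(2n+1)$-sphere are determined by its $n$-skeleton, and those of a $2n$-sphere by its $(n-1)$-skeleton. Both skeleta are the same for $K$ and $K'$.
\end{proof}

\noindent
\textbf{Common bases}.
The following lemma will be used to choose the final surgeries.

\begin{lemma}
\label{lem:basis}
Let $\phi\colon E\to P$ and $\phi'\colon E\to P'$ be epimorphisms of abelian groups, where $P$ and $P'$ are free of the same finite rank $r$. Suppose that the integers $\xi(\phi'(x))$, for $x\in\ker\phi$ and $\xi\in\mathrm{Hom}(P',\Z)$, generate either the zero ideal or the unit ideal. Then there are elements $c_1,\ldots,c_r\in E$ that map to a basis of $P$ and to a basis of $P'$.
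\end{lemma}

\begin{proof}
In the first case $\ker\phi\subseteq\ker\phi'$. The induced epimorphism $P\to P'$ is then an isomorphism, and we lift any basis of $P$.

In the second case, let $A=E/(\ker\phi+\ker\phi')\cong P'/\phi'(\ker\phi)$. For every prime $p$ the dimension of $A/pA$ is less than $r$. Therefore $A\cong\Z/d_1\oplus\cdots\oplus\Z/d_{r-1}$, where $d_i\geq0$ and $d_{i+1}$ divides $d_i$.

We claim that $GL_r(\Z)$ acts transitively on generating $r$-tuples of $A$. This is clear if $r=1$. If $r\geq2$, the Euclidean algorithm changes the first coordinates of a given tuple to $(1,0,\ldots,0)$. As $d_1A=0$, the last $r-1$ elements then generate the remaining summands. They can be used to clear the other coordinates of the first element, and the claim follows by induction.

Thus there are bases of $P$ and $P'$ with the same image in $A$. The image of $(\phi,\phi')$ is the fibre product $P\times_AP'$, so these bases have a common lift to $E$.
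\end{proof}

\noindent
\textbf{Manifolds with faces}.
By a \emph{manifold with faces} we mean a smooth manifold with corners $U$, together with smooth functions $f_1,\ldots,f_m\colon U\to[0,\infty)$, such that the functions vanishing at any given point are among the boundary coordinates of a chart there. The boundary of $U$ is the union of the sets $U_i=f_i^{-1}(0)$ and, when $U$ is a bordism, of two further disjoint faces called its \emph{ends}. Write
\[U_\sigma=\bigcap_{i\in\sigma}U_i,\qquad\partial_IU=\bigcup_{i\in I}U_i,\]
with $U_\emptyset=U$. For $J\subseteq[m]$, define
\[Z_J(U)=\{(x,z)\in U\times\C^J:|z_i|^2=f_i(x)\text{ for }i\in J\},\qquad Z(U)=Z_{[m]}(U).\]
This is a smooth manifold with corners, whose boundary lies over the ends and over $\partial_{J^c}U$. Topologically, it is the quotient of $U\times T^J$ that collapses the $i$-th circle over $U_i$. We regard $Z_J(U)$ as a subspace of $Z(U)$ by putting $z_i=\sqrt{f_i(x)}$ for $i\notin J$.

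Suppose that $U$ is compact. Triangulate it compatibly with its faces, and give $T^J$ its product cell structure, with one cell $e_I$ for each $I\subseteq J$. The cells of $Z_J(U)$ are the products $c\times e_I$ with $c\not\subseteq\partial_IU$, and its cellular chain complex splits according to $I$. Hence, if $A$ is empty or an end, then with any coefficients there is a natural isomorphism
\begin{equation}\label{eq:hom}
H_k(Z_J(U),Z_J(A))\cong\bigoplus_{I\subseteq J}H_{k-|I|}(U,\partial_IU\cup A).
\end{equation}
We write $a\times T^I$ for the class corresponding to an element $a$ of the summand indexed by $I$.

Now let $K$ be a PL triangulation of $S^{2n+1}$. The orbit space $Q=\zk/T^m$ is the cone on $|K|$, and its face $Q_i$ is the star of $i$ in the barycentric subdivision of $K$. So $Q_\sigma$ is contractible if $\sigma\in K$ and is empty otherwise, and $\partial_IQ\simeq|K_I|$. It follows from work of Davis~\cite{Dav}, see also~\cite[Section~1]{CJ}, that $\zk$ has a $T^m$-invariant smooth structure, and this makes $Q$ a manifold with faces. We give $\zk$ the smooth structure of $Z(Q)$, and \emph{our results hold for every choice of such a structure on $Q$}. If $K$ is dual to a simple polytope, we may take $Q$ to be that polytope and each $f_i$ to be affine. Then $Z(Q)$ is the usual intersection of quadrics.

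A linear homotopy of the moduli $|z_i|$ shows that the map $Z(Q)\to\cU_K$, $(x,z)\mapsto z$, is homotopic to the inclusion of $\zk$. We identify $H_{n+1}(Q,\partial_IQ)$ with $H_n(K_I)$.

\begin{lemma}
\label{lem:pairing}
Let $a\in H_n(K_I)$ and $b\in H_n(K_J)$, where $|I|+|J|=m$. The intersection number of $a\times T^I$ and $b\times T^J$ in $Z(Q)$ is zero if $J\neq I^c$. If $J=I^c$ then it is, up to sign, the linking number of $a$ and $b$.
\end{lemma}

\begin{proof}
If $J\neq I^c$, choose $i\notin I\cup J$. Both classes are represented in the interior of $Z_{[m]\setminus\{i\}}(Q)$, where $z_i>0$. Rotating one of them in the $i$-th coordinate makes them disjoint.

If $J=I^c$, represent $a$ and $b$ by relative cycles in $Q$ that avoid $\partial_JQ$ and $\partial_IQ$ respectively. The resulting cycles in $Z(Q)$ meet only over the interior of $Q$, where $Z(Q)$ is a product with $T^m$. Finally, the intersection number of two relative cycles in the ball $Q$ is the linking number of their boundaries.
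\end{proof}

\section{A highly connected bordism between the orbit spaces}
\label{sec:bordism}

The following assumptions hold throughout Sections~\ref{sec:bordism}--\ref{sec:hcob}, until the proof of Theorem~\ref{thm:main}. Let $K$ and $K'$ be as in that theorem, with orbit spaces $Q$ and $Q'$, and put $q=n+1\geq2$.
\begin{itemize}
\item If $K\neq K'$, let $F$ be the completion and assume that $[K]=\pm[K']$. By Lemma~\ref{lem:skeleton}, after interchanging $K$ and $K'$ and relabelling if necessary, there is an $(n+1)$-simplex $\tau\in K'\setminus K$ with $m\in\tau$.
\item If $K=K'$, in which case $Q$ and $Q'$ may still have different smooth structures, let $F=K$.
\end{itemize}
In both cases $F$ contains $K$ and $K'$, the three complexes have the same faces with at most $q$ vertices, and $[K]=\pm[K']$ in $\pi^s_{2q-1}(|F|)$.

\begin{proposition}
\label{prop:bordism}
There is a compact, stably parallelisable, $(2q+1)$-dimensional manifold with faces $U$, with ends $Q$ and $Q'$, such that:
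\begin{enumerate}[label=(\alph*)]
\item $U_\sigma=\emptyset$ if $\sigma\notin F$;
\item $U$ is $(q-1)$-connected;
\item $U_\sigma$ is $(q-|\sigma|)$-connected if $\sigma\in F$ and $1\leq|\sigma|\leq q$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first obtain (a) by transversality. Let
\[C=[0,\infty)^m,\qquad B=\{y\in\R^m:\{i:y_i\leq0\}\in F\}.\]
The set $B$ is open and is starshaped about $(1,\ldots,1)$. The complement $B\setminus C$ is covered by the open sets $B_i=\{y\in B:y_i<0\}$. The intersection $\bigcap_{i\in\sigma}B_i$ is empty if $\sigma\notin F$. Otherwise it is starshaped about the point with coordinates $-1$ on $\sigma$ and $1$ elsewhere. The nerve theorem gives $B\setminus C\simeq|F|$, so the Pontryagin--Thom theorem identifies the framed bordism group
\begin{equation}\label{eq:PT}
\Omega^{\mathrm{fr}}_{2q}(B,B\setminus C)\cong\pi^s_{2q-1}(|F|).
\end{equation}

Add a thin external collar to $Q$, so as to obtain a smooth contractible manifold $Q^+$ with $Q$ in its interior, and extend $f=(f_1,\ldots,f_m)$ over it. We may assume that $f$ maps $(Q^+,\partial Q^+)$ to $(B,B\setminus C)$, that it is transverse to every coordinate subspace, and that $f^{-1}(C)=Q$. We may also assume that the collar lines give a homeomorphism $\partial Q\to\partial Q^+$ carrying $Q_i$ into $f^{-1}(B_i)$. By naturality in the nerve theorem, $f|_{\partial Q^+}$ then corresponds to the inclusion $|K|\to|F|$. So, with a framing of $Q^+$, the pair $(Q^+,f)$ represents $\pm[K]$ in~\eqref{eq:PT}. The same holds for $Q'$, and we choose the framings so that the two bordism classes are equal.

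There is therefore a compact framed manifold $U^+$ with boundary $Q^+\cup V\cup Q'^+$, and an extension $f\colon(U^+,V)\to(B,B\setminus C)$. Take $f$ to be smooth and constant in the collar direction near $Q^+$ and $Q'^+$. After a small perturbation away from these collars, it is transverse to every coordinate subspace. Then $U=f^{-1}(C)$ is a compact manifold with faces, with ends $Q$ and $Q'$, which satisfies (a).

Next we do surgery on the faces. Let $\sigma\in F$ with $0\leq|\sigma|\leq q$. The face $U_\sigma$ is non-empty since it contains $Q_\sigma$. It is stably parallelisable and has dimension $2q+1-|\sigma|$. Let $0\leq j\leq q-\max(|\sigma|,1)$, so that $2j+2\leq\dim U_\sigma$. Every map $S^j\to U_\sigma$ is homotopic to an embedding in the interior of $U_\sigma$ with trivial normal bundle, of rank $r=\dim U_\sigma-j>j$. Such a sphere has a neighbourhood $S^j\times D$ in $U^+$, where $D$ is a small ball in $\R^r\times\R^\sigma$. On this neighbourhood, $f_i$ is the $i$-th coordinate of $\R^\sigma$ if $i\in\sigma$, and is positive if $i\notin\sigma$. Since $\pi_j(O(r))\to\pi_j(O)$ is onto, the trivialisation can be chosen so that the stable framing of $U^+$ extends over the surgery.

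Replace $S^j\times D$ by $D^{j+1}\times\partial D$. For $i\in\sigma$, define $f_i$ on the new piece to be the $i$-th coordinate on $\partial D$, multiplied by a positive function of the radius in $D^{j+1}$ that makes the gluing smooth. For $i\notin\sigma$, extend $f_i$ as a positive function. The new map $f$ still takes values in $B$ and is transverse to the coordinate subspaces. The effect on $U_\sigma$ is an ordinary surgery on $S^j$, and $U_\rho$ is unchanged unless $\rho\subseteq\sigma$.

By surgery below the middle dimension~\cite[Section~5]{KM}, finitely many such operations make $U_\sigma$ a $(q-\max(|\sigma|,1))$-connected manifold. Treating the sets $\sigma$ in order of decreasing size, and finishing with $\sigma=\emptyset$, gives (b) and (c).
\end{proof}

Fix such a bordism $U$. By the Hurewicz theorem and general position, $H_q(U)$ is generated by finitely many disjoint embedded spheres $S_\alpha$ in the interior of $U$. Their normal bundles are stably trivial of rank $q+1$, and hence trivial.

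\begin{lemma}
\label{lem:strands}
Let $I\subseteq[m]$, and take coefficients in $\Z$ or in a field.
\begin{enumerate}[label=(\alph*)]
\item $H_j(U,\partial_IU\cup Q)=0$ unless $j=q$ or $j=q+1$.
\item $H_q(U,\partial_IU\cup Q)$ is generated by the classes $[S_\alpha]$.
\item Over a field, an element of $H_{q+1}(U,\partial_IU\cup Q)$ is zero if its intersection number with every $S_\alpha$ is zero.
\end{enumerate}
The same statements hold with $Q'$ in place of $Q$.
\end{lemma}

\begin{proof}
The Mayer--Vietoris spectral sequence for $H_*(\partial_IU,\partial_IQ)$ has
\[E^1_{s,t}=\bigoplus_{\sigma\subseteq I,\ |\sigma|=s+1}H_t(U_\sigma,Q_\sigma).\]
If $s+t<q$ then $|\sigma|\leq q$ and $t\leq q-|\sigma|$. In this range either $U_\sigma$ is empty, or $Q_\sigma$ is contractible and $U_\sigma$ is $t$-connected. So $H_j(\partial_IU,\partial_IQ)=0$ for $j<q$. The exact sequence of the triple $(U,\partial_IU\cup Q,Q)$ now shows that $H_j(U,Q)\to H_j(U,\partial_IU\cup Q)$ is onto for $j\leq q$. As $Q$ is contractible and $U$ is $(q-1)$-connected, this proves (b) and the vanishing for $j<q$. The same argument applies to $Q'$. The remaining statements follow from the Poincar\'e--Lefschetz duality isomorphism
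\[H_j(U,\partial_IU\cup Q)\cong H^{2q+1-j}(U,\partial_{I^c}U\cup Q').\qedhere\]
\end{proof}

Let $L=\{\sigma:U_\sigma\neq\emptyset\}$, so that $K\cup K'\subseteq L\subseteq F$. Define
\[\cK_I=\ker\bigl(H_n(K_I)\to H_n(L_I)\bigr).\]
Since $K$ and $L$ have the same $n$-skeleton, $\cK_I$ is generated by the boundaries of the $(n+1)$-simplices of $L_I$ that are not in $K$.

\begin{lemma}
\label{lem:kernel}
A class in $H_*(Z(Q))$ maps into the span of the classes $[S_\alpha]\times T^I$ in $H_*(Z(U))$ if and only if it lies in $\bigoplus_{I\subseteq[m]}\cK_I\times T^I$.
\end{lemma}

\begin{proof}
By~\eqref{eq:hom} we may consider each map $H_j(Q,\partial_IQ)\to H_j(U,\partial_IU)$ separately. Its kernel is the image of the boundary map from $H_{j+1}(U,\partial_IU\cup Q)$. If $j\neq q$ then, by Lemma~\ref{lem:strands}, this group is zero or is generated by absolute cycles, so the kernel is zero.

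If $j=q$, a class maps into the image of $H_q(U)$ if and only if its boundary vanishes in $H_n(\partial_IU)$. Consider the Mayer--Vietoris spectral sequence for $H_*(\partial_IU)$. By Proposition~\ref{prop:bordism}(c), it has $E^1_{s,t}=0$ for $t>0$ and $s+t\leq n$, and it has $E^2_{n,0}=H_n(L_I)$. So the edge homomorphism $H_n(\partial_IU)\to H_n(L_I)$ is injective. By naturality, the kernel of $H_n(\partial_IQ)\to H_n(\partial_IU)$ is $\cK_I$.
\end{proof}

For $0\leq s\leq m-1$, let $\mathfrak{a}_s\subseteq\Z$ be the ideal generated by the linking numbers of classes in $\cK_I$ with classes in $\cK_{I^c}$, as $I$ runs over the subsets of $[m-1]$ with $|I|=s$. The next lemma is the reason that no obstruction will arise.

\begin{lemma}
\label{lem:linking}
Each $\mathfrak{a}_s$ is either the zero ideal or the unit ideal.
\end{lemma}

\begin{proof}
If $K=K'$ then $L=K$ and every $\cK_I$ is zero. If $|I|\leq q$ then $K_I=L_I$, so $\cK_I=0$. We may therefore assume that $K\neq K'$ and $q+1\leq s\leq m-q-1$.

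Recall that $\tau\in K'\setminus K$ has $q+1$ vertices, one of which is $m$. As $K'_\tau$ is a simplex, Alexander duality in $K'$ gives $H_n(K'_{\tau^c})=0$. This group maps onto $H_n(L_{\tau^c})$, because the two complexes have the same $n$-skeleton. Hence $\cK_{\tau^c}=H_n(K_{\tau^c})$.

On the other hand $K_\tau=\partial\tau$, so Alexander duality in $K$ gives a class in $H_n(K_{\tau^c})$ that links $\partial\tau$ once. It follows that the linking numbers of $\partial\tau$ with the cycles $\partial\rho$, for $(n+1)$-simplices $\rho\in L_{\tau^c}\setminus K$, generate the unit ideal. For each such $\rho$ choose $I$ with $\rho\subseteq I\subseteq\tau^c$ and $|I|=s$. Then $m\notin I$, $\partial\rho\in\cK_I$ and $\partial\tau\in\cK_{I^c}$. Thus $\mathfrak{a}_s=\Z$.
\end{proof}

\section{Embedded spheres and discs}
\label{sec:spheres}

Let $d=m+2q$, and write
\[M=Z(Q),\qquad M'=Z(Q'),\qquad W=Z(U).\]
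Then $W$ is a bordism between the $d$-dimensional manifolds $M$ and $M'$. All three are simply connected. Indeed, removing submanifolds of codimension two leaves the product of $T^m$ with a simply connected manifold, and the $i$-th circle shrinks to a point over the $i$-th face. By Proposition~\ref{prop:bordism}(a) there is a map
\[g\colon W\longrightarrow\cU_F\simeq\zf,\qquad g(x,z)=z,\]
whose restrictions to $M$ and $M'$ are homotopic to $\iota$ and $\iota'$.

Fill in the last circle by defining
\[X=\{(y,z_m)\in Z_{[m-1]}(U)\times\C:|z_m|^2\leq f_m(y)\}.\]
Let $N$ and $N'$ be the parts of $X$ over $Q$ and $Q'$. Then $X$ is an orientable $(d+2)$-manifold with $\partial X=N\cup W\cup N'$, $\partial N=M$ and $\partial N'=M'$. The projection $X\to Z_{[m-1]}(U)$ is a homotopy equivalence, also over each end, and it has the section $z_m=\sqrt{f_m}$ with values in $W$. Consequently the inclusion of triads
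\begin{equation}\label{eq:triad}
(W;M,M')\longrightarrow(X;N,N')
\end{equation}
has a right homotopy inverse. In homology it induces the projection onto the summands of~\eqref{eq:hom} with $m\notin I$. We identify $H_*(X)$, $H_*(N)$ and $H_*(X,N)$ with these summands.

Call an embedded sphere \emph{framed} if its normal bundle is trivial. Call an embedded disc \emph{neat} if it meets the boundary of the ambient manifold transversely, and exactly in its own boundary.

\begin{proposition}
\label{prop:spheres}
There are pairwise disjoint framed spheres $S_{\alpha,I}$ in the interior of $W$, one for each $\alpha$ and each $I\subseteq[m]$, such that:
\begin{enumerate}[label=(\alph*)]
\item $S_{\alpha,I}$ has dimension $q+|I|$ and represents $[S_\alpha]\times T^I$;
\item the restriction of $g$ to $S_{\alpha,I}$ is null homotopic;
\item if $m\in I$ then $S_{\alpha,I}$ bounds a neat disc $\Delta_{\alpha,I}$ in $X$, and these discs are disjoint from each other and from $N\cup N'$.
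\end{enumerate}
\end{proposition}

\begin{proof}
Take a separate parallel copy of $S_\alpha$ for each $I$, and join it by an arc to each of the faces $U_1,\ldots,U_m$. As $\dim U=2q+1\geq5$, general position makes the resulting subsets of $U$ disjoint for different pairs $(\alpha,I)$. So they have disjoint connected open neighbourhoods $O_{\alpha,I}$ that miss the ends. We construct $S_{\alpha,I}$ and $\Delta_{\alpha,I}$ over $O=O_{\alpha,I}$, which takes care of disjointness.

We add the elements of $I$ one at a time, leaving $m$ until last. Suppose that $J\subseteq I$, and that $S$ is a framed sphere of dimension $p=q+|J|$ in the interior of $Z_J(O)$ which represents $[S_\alpha]\times T^J$. Suppose also that the map $S\to\cU_{F_J}$ given by the coordinates in $J$ is null homotopic. For $J=\emptyset$ we start with the copy of $S_\alpha$.

Let $i\in I\setminus J$. The manifold $Z_J(O)$ is connected and $S$ has codimension $q+1$ in it. So there is an embedded arc $\gamma$ from $S$ to an interior point of the face $\{f_i=0\}$, which otherwise avoids $S$ and the boundary. Remove a small disc from $S$ and attach a tube along $\gamma$. This gives a neat disc $D\subseteq Z_J(O)$ with boundary in $\{f_i=0\}$. Spin it about this face by defining
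\[S^+=\{(y,z_i):y\in D,\ |z_i|^2=f_i(y)\}\subseteq Z_{J\cup\{i\}}(O).\]
Identify $D$ with the unit disc in $\R^p$. Then $f_i|_D$ is the product of $1-|y|^2$ with a smooth positive function, so rescaling $z_i$ identifies $S^+$ with $S^{p+1}$. The normal bundle of $S^+$ is pulled back from that of $D$, and so is trivial. If $i=m$, the same rescaling shows that
\[\Delta_{\alpha,I}=\{(y,z_m):y\in D,\ |z_m|^2\leq f_m(y)\}\]
is a neat disc in $X$ with boundary $S^+$.

The inclusion of $(D,\partial D)$ is homotopic, keeping the boundary in the face $\{f_i=0\}$, to a map into $S\cup\gamma$ of degree $\pm1$ onto $S$. Spinning this homotopy deforms $S^+$ into the spin of $S\cup\gamma$. That space is $(S\times S^1)\cup D^2$, with the disc attached along $\{\mathrm{pt}\}\times S^1$, and $S^+$ represents $\pm[S\times S^1]$ in it. So, suitably oriented, $S^+$ represents $[S_\alpha]\times T^{J\cup\{i\}}$.

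On $S\times S^1$ the map to $\cU_{F_{J\cup\{i\}}}$ takes values in $\cU_{F_J}\times(\C\setminus\{0\})$. The null homotopy of $S\to\cU_{F_J}$, together with a positive extension of $f_i$ over the cone $CS$, extends this map over $CS\times S^1$. The space $(CS\times S^1)\cup D^2$ is contractible. Hence $S^+\to\cU_{F_{J\cup\{i\}}}$ is null homotopic, which completes the inductive step.

Finally, the interior of $Z_I(O)$ is a submanifold of $W$ with a neighbourhood that is its product with $T^{I^c}$, and $g$ maps it into $\cU_{F_I}\times(0,\infty)^{I^c}$. So the sphere obtained when $J=I$ is framed in $W$ and satisfies (b).
\end{proof}

\section{Constructing an $h$-cobordism}
\label{sec:hcob}

Let $X_0$ be obtained from $X$ by removing thin open tubular neighbourhoods of the discs $\Delta_{\alpha,J}$, for all $\alpha$ and all $J$ containing $m$. Then $\partial X_0=N\cup W_0\cup N'$, where $W_0$ is obtained from $W$ by surgery on the corresponding spheres $S_{\alpha,J}$.

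The group $H_*(X,X_0)$ is free, with one generator for each disc. The boundary of this generator is represented by a meridian of $S_{\alpha,J}$ in $W$, which is a framed sphere of dimension $q+m-|J|$. We place the meridians just outside the deleted neighbourhoods, so that they lie in $W\cap W_0$.

Let $E$ be the free graded abelian group whose basis consists of these meridians and the spheres $S_{\alpha,I}$ with $m\notin I$. These are disjoint framed spheres in $W\cap W_0$, of dimensions between $q$ and $q+m-1$, and $g$ is null homotopic on each of them. Taking homology classes gives homomorphisms
\[\phi\colon E\longrightarrow H_*(X_0,N),\qquad\phi'\colon E\longrightarrow H_*(X_0,N').\]

\begin{lemma}
\label{lem:generate}
The maps $\phi$ and $\phi'$ are onto. For every $k$, the groups $H_k(X_0,N)$ and $H_k(X_0,N')$ are free of the same rank.
\end{lemma}

\begin{proof}
First take coefficients in $\Z/p$, for a prime $p$. Consider the exact sequence
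\[H_{k+1}(X,X_0)\longrightarrow H_k(X_0,N)\longrightarrow H_k(X,N)\stackrel{\lambda}{\longrightarrow}H_k(X,X_0),\]
in which $\lambda$ records intersection numbers with the discs. By~\eqref{eq:hom} and Lemma~\ref{lem:strands}, every element of $H_k(X,N)$ has the form
\[x+\sum_I y_I\times T^I.\]
Here $x$ is a combination of the spheres $S_{\alpha,I}$ with $m\notin I$, the sum runs over $I\subseteq[m-1]$ with $|I|=k-q-1$, and $y_I\in H_{q+1}(U,\partial_IU\cup Q)$. The spheres in $x$ miss the discs, so $\lambda(x)=0$.

The class $y_I\times T^I$ comes from $H_k(W,M)$. Its intersection number with a disc $\Delta_{\alpha,J}$ of complementary dimension therefore equals its intersection number in $W$ with $[S_{\alpha,J}]=[S_\alpha]\times T^J$. Since $W$ is a product with $T^m$ near $S_\alpha$, this number is $\pm\,y_I\cdot S_\alpha$ if $J=I^c$, and is zero otherwise. By Lemma~\ref{lem:strands}(c), an element of $\ker\lambda$ has every $y_I=0$. The exact sequence now shows that $H_*(X_0,N;\Z/p)$ is generated by the image of $E$.

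This holds for every $p$. By the universal coefficient theorem, $H_*(X_0,N)$ is torsion free and $\phi$ is onto. As $\phi$ factors through $H_*(X_0)$, there are short exact sequences
\begin{equation}\label{eq:ses}
0\longrightarrow H_k(N)\longrightarrow H_k(X_0)\longrightarrow H_k(X_0,N)\longrightarrow0.
\end{equation}
The same arguments apply to $N'$. Finally,
\[H_k(N)\cong\bigoplus_{I\subseteq[m-1]}\rH_{k-|I|-1}(K_I),\]
so $H_k(N)$ and $H_k(N')$ have the same rank by Lemma~\ref{lem:skeleton}(b). The ranks of the relative groups are then equal by~\eqref{eq:ses}.
\end{proof}

\begin{lemma}
\label{lem:compare}
Let $k=q+s$ with $0\leq s\leq m-1$. The integers $\langle\xi,\phi'(x)\rangle$, for $x\in E_k\cap\ker\phi$ and $\xi\in H^k(X_0,N')$, generate the ideal $\mathfrak{a}_s$.
\end{lemma}

\begin{proof}
Define subgroups of $H_k(M)$ and $H_{d-k}(M)$ by
\[\cK^-=\bigoplus_{m\notin I,\ |I|=s}\cK_I\times T^I,\qquad\cK^+=\bigoplus_{m\in J,\ |J|=m-s}\cK_J\times T^J.\]
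By Lemma~\ref{lem:pairing}, the intersection numbers between $\cK^-$ and $\cK^+$ generate $\mathfrak{a}_s$. We identify these with the integers in the statement.

If $x\in E_k\cap\ker\phi$ then, by~\eqref{eq:ses}, the class of $x$ in $H_k(X_0)$ comes from a unique $a\in H_k(N)$. The kernel of $H_k(X_0)\to H_k(X)$ is generated by the meridians. So a class $a\in H_k(N)$ arises in this way if and only if its image in $H_k(X)$ is a combination of the spheres $S_{\alpha,I}$ with $m\notin I$. By Lemma~\ref{lem:kernel}, the classes that arise are exactly the elements of $\cK^-$.

Next, for $\beta\in H^k(N)$, let $b\in H_{d-k}(M)$ be the Poincar\'e dual of $\beta|_M$. By duality for $(N,M)$, these classes $b$ make up the kernel of $H_{d-k}(M)\to H_{d-k}(N)$. This kernel is the sum of the summands of~\eqref{eq:hom} whose index contains $m$.

The class $\beta$ is the restriction of some $\xi\in H^k(X_0,N')$ if and only if the coboundary
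\[\delta(\beta,0)\in H^{k+1}(X,N\sqcup N')\]
restricts to zero on $(X_0,N\sqcup N')$. Equivalently, $\delta(\beta,0)$ is a combination of the Thom classes of the discs $\Delta_{\alpha,J}$. Since~\eqref{eq:triad} has a right homotopy inverse, this can be tested after restricting to $(W,M\sqcup M')$. Under Poincar\'e duality in $W$, the restriction of $\delta(\beta,0)$ becomes the image of $\pm b$, and the restriction of the Thom class of $\Delta_{\alpha,J}$ becomes $\pm[S_{\alpha,J}]$. By Lemma~\ref{lem:kernel} again, the classes $b$ that arise from some $\xi$ are exactly the elements of $\cK^+$.

With $a$ and $b$ associated to $x$ and $\xi$ as above, $\langle\xi,\phi'(x)\rangle=\langle\beta,a\rangle=\pm\,a\cdot b$. This proves the lemma.
\end{proof}

\begin{proposition}
\label{prop:diffeo}
There is a diffeomorphism $h\colon M\to M'$ with $g|_{M'}\circ h\simeq g|_M$.
\end{proposition}

\begin{proof}
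By Lemmas~\ref{lem:linking}, \ref{lem:generate} and~\ref{lem:compare}, the hypotheses of Lemma~\ref{lem:basis} hold in every degree. So there are homogeneous elements $c_1,\ldots,c_r\in E$ which map to a basis of $H_*(X_0,N)$ and to a basis of $H_*(X_0,N')$.

The basis elements of $E$ are disjoint framed spheres of codimension at least three in the connected manifold $W\cap W_0$. Taking parallel copies, and joining them by tubes along disjoint arcs, represents $c_1,\ldots,c_r$ by disjoint framed spheres in $W\cap W_0$. As $\cU_F$ is simply connected, $g$ is null homotopic on each of them.

Attach handles to $X_0$ along these spheres. The result is a manifold $X_1$ with $\partial X_1=N\cup W_1\cup N'$. By the choice of the $c_l$,
\[H_*(X_1,N)=0=H_*(X_1,N').\]
Duality gives $H_*(X_1,N\cup W_1)\cong H^{d+2-*}(X_1,N')=0$. Hence
\[H_*(W_1,M)\cong H_*(N\cup W_1,N)=0,\]
and similarly $H_*(W_1,M')=0$.

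Now $W_1$ is obtained from $W$ by surgery on disjoint spheres in its interior, namely the $S_{\alpha,J}$ with $m\in J$ and the $c_l$. These have dimension at least two and codimension at least three, so $W_1$ is simply connected. Thus $W_1$ is an $h$-cobordism between the simply connected manifolds $M$ and $M'$, of dimension $d\geq9$. Since $g$ is null homotopic on each sphere, it extends over the trace of the surgeries. This gives a map $W_1\to\cU_F$ that agrees with $g$ on $M$ and $M'$. By the $h$-cobordism theorem~\cite{Mi}, $W_1\cong M\times[0,1]$, which provides both $h$ and the required homotopy.
\end{proof}

We can now prove the first two results of the Introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:diffeo} shows that (a) implies (c). When $K=K'$ it gives a diffeomorphism compatible with the maps to $\zk$, and hence with the maps to the moment-angle complex of the completion. Clearly (c) implies (b).

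Suppose that (b) holds. Let $j\colon|K|\to|F|$ and $j'\colon|K'|\to|F|$ be the inclusions. In the splitting~\eqref{eq:BBCG}, let $s$ be the inclusion of the summand indexed by $[m]$, and let $\kappa$ be the projection onto it. By naturality,
\[\Sigma^{m+2}j\simeq\kappa_F\circ\Sigma\iota\circ s_K\simeq\kappa_F\circ\Sigma\iota'\circ\Sigma h\circ s_K\simeq\Sigma^{m+2}j'\circ(\kappa_{K'}\circ\Sigma h\circ s_K).\]
The map in brackets is a map between spheres of dimension $m+2n+3$. It has degree $\pm1$, since each of its three factors is an isomorphism on homology in this dimension. Therefore $[K]=\pm[K']$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:skeleton}]
The first statement is immediate from Theorem~\ref{thm:main}. The missing faces of $F$ are the missing faces of $K$ of dimension at most $n$. So if a vertex lies in none of them then $F$ is a cone.

If there are at most $k$ such missing faces and $m>k(n+1)$, then such a vertex exists. Moreover, up to relabelling, the $n$-skeleton is given by a family of subsets of a fixed set with $k(n+1)$ elements. There are only finitely many triangulations with $m\leq k(n+1)$. For each of them, Theorem~\ref{thm:main} with $K=K'$ shows that the diffeomorphism type does not depend on the structure chosen on $Q$.
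\end{proof}

\section{Triangulations of $S^3$}
\label{sec:three}

In this section $n=1$, so every triangulation is PL and $F$ is the clique complex of the graph of $K$.
\medskip

\noindent
\textbf{Cohomological rigidity}.
The following lemma is due to Meshulam~\cite{Me}. We include a short proof.

\begin{lemma}
\label{lem:clique}
Let $k\geq-1$, and let $G$ be a non-empty graph in which every set of at most $2k+2$ vertices has a common neighbour. Then the clique complex $F$ of $G$ has $\rH_j(F)=0$ for $j\leq k$.
\end{lemma}

\begin{proof}
Induct on $k$, and then on the number of pairs of non-adjacent vertices. The cases where $k=-1$ or $G$ is complete are clear. Otherwise, add an edge between non-adjacent vertices $u$ and $v$, and let $F^+$ be the new clique complex. The hypothesis still holds for the new graph. Also $F^+/F\simeq\Sigma^2F'$, where $F'$ is the clique complex on the common neighbours of $u$ and $v$, whose graph satisfies the hypothesis for $k-1$. So $H_j(F^+,F)=0$ for $j\leq k+1$, and $\rH_j(F)\cong\rH_j(F^+)=0$ for $j\leq k$.
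\end{proof}

A uniformly random graph on $v$ vertices fails to be generic for a given pair $(S,x)$ with probability at most $(1-2^{-9})^{v-9}$. There are $O(v^9)$ such pairs, so almost all graphs are generic. Taking $S$ to consist of neighbours of $x$ shows that every vertex of a generic graph has degree at least nine.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $\Gamma$ be the graph of missing edges of $K$. Since $\Gamma$ is generic, any eight vertices of $K$ have a common neighbour in $K$. By Lemma~\ref{lem:clique} and the stable Hurewicz theorem, $\pi_3^s(|F|)=0$. So (c) implies (a) by Corollary~\ref{cor:skeleton}, and (a) clearly implies (b).

The top degree of $H^*(\zk)$ is $m+4$, so the ring determines $m$. To show that (b) implies (c), it remains to recover $\Gamma$ from the ring. Call two edges of $\Gamma$ \emph{distant} if they are disjoint and no edge of $\Gamma$ joins them. By~\eqref{eq:ring}, $H^3(\zk;\mathbb{Q})$ has a basis $x_e$ indexed by the edges $e$ of $\Gamma$. The product $x_ex_f$ is non-zero exactly when $e$ and $f$ are distant. The non-zero products for different unordered pairs lie in different summands, and so are linearly independent.

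Let $X_e$ be the dual basis. The image of the dual of the product $H^3\otimes H^3\to H^6$ is then spanned by the commutators $X_e\otimes X_f-X_f\otimes X_e$ for distant $e$ and $f$. So the ring determines the algebra
\[\mathbb{Q}\langle X_e\rangle/(X_eX_f-X_fX_e:e,f\text{ distant}).\]
By~\cite{KMNR}, two algebras presented in this way by graphs of commuting generators are isomorphic only if the graphs are isomorphic. Hence the ring determines the set of edges of $\Gamma$ together with the relation of being distant.

Let $\mathcal{N}(e)$ be the set of edges distant from $e$. We claim that, for edges $e$, $f$ and $h$,
\[\mathcal{N}(f)\cap\mathcal{N}(h)\subseteq\mathcal{N}(e)\quad\text{if and only if}\quad e\subseteq f\cup h.\]
The ``if'' direction is clear. Conversely, suppose that $x\in e$ is not in $S=f\cup h$. Applying genericity twice gives a neighbour $y$ of $x$ and a neighbour $z$ of $y$, neither of which is in $S$ or adjacent to it. The edge $yz$ is distant from $f$ and $h$ but not from $e$. This proves the claim.

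Two distinct edges $e$ and $f$ share a vertex if and only if $e\subseteq f\cup h$ for some edge $h\neq e$. So we recover which pairs of edges meet. As all degrees exceed three, the vertices of $\Gamma$ correspond to the maximal sets of more than three pairwise meeting edges. This recovers $\Gamma$.
\end{proof}

\noindent
\textbf{Triangulations with a prescribed graph}.
The construction below is in the spirit of Walkup's method for adding edges~\cite{W} and Shemer's sewing~\cite{Sh}.

Call a vertex $u$ of a triangulated $3$-sphere \emph{Hamiltonian} if its link contains a Hamiltonian cycle $H$. Such a cycle bounds two triangulated discs in the link, neither of which has interior vertices. Choose one of them, $D$. The ball $u*D$ has boundary $D\cup(u*H)$ and has no interior edges. Replace this ball by the cone on its boundary, with a new vertex $u'$ as apex. We say that $u'$ is \emph{sewn} at $u$ along $H$.

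The result is again a triangulation of $S^3$. No edge is lost, and the new edges join $u'$ to $u$ and to all the neighbours of $u$. The link of $u'$ is $D\cup(u*H)$, and the link of the edge $uu'$ is $H$. Inserting $u$ into any edge of $H$ gives a Hamiltonian cycle in the link of $u'$, so $u'$ is Hamiltonian.

\begin{lemma}
\label{lem:addedge}
Let $u$ be a Hamiltonian vertex of a triangulation of $S^3$, and let $a$ and $b$ be non-adjacent neighbours of $u$. There is a triangulation of $S^3$ whose graph is obtained by adding the edge $ab$ and three new vertices, which are adjacent exactly to each other, to $u$ and to the neighbours of $u$. One of the new vertices is Hamiltonian. The link of any vertex that is neither equal nor adjacent to $u$ is unchanged.
\end{lemma}

\begin{proof}
Write a Hamiltonian cycle in the link of $u$ as $(x_1,\ldots,x_r)$, with $a=x_1$ and $b=x_j$. Sew $u_1$ at $u$ along this cycle. Then sew $u_2$ at $u_1$ along $(x_1,\ldots,x_r,u)$, using the disc given by the cone from $u$ on the path $x_1,\ldots,x_r$. In the link of $u_2$, both $u$ and $u_1$ are adjacent to every $x_i$. So this link contains the Hamiltonian cycle
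\[H=(x_{j-1},\ldots,x_1,u,x_j,\ldots,x_r,u_1).\]
Sew $u_3$ at $u_2$ along $H$. The triangle $\{u,u_2,u_3\}$ now lies in the two tetrahedra with remaining vertices $a$ and $b$. The bistellar move that replaces these by three tetrahedra adds the edge $ab$ and removes no edge. The link of $u_3$ still contains the Hamiltonian cycle obtained from $H$ by inserting $u_2$ between $x_r$ and $u_1$. Every tetrahedron that was changed involves only $u$, its neighbours and the new vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
For (a), let $C$ be a cycle that alternates between the vertices of $\Gamma$ and equally many new vertices. In the $3$-sphere $C*\partial\Delta^2$, every edge of $\Gamma$ is missing. A vertex of $\partial\Delta^2$ is Hamiltonian and is adjacent to all other vertices. Apply Lemma~\ref{lem:addedge} repeatedly to add every missing edge that is not in $\Gamma$, and then sew one more vertex. This gives a triangulation on $[m_0]$, say, whose graph of missing edges is $\Gamma$.

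Continue by sewing each new vertex at the previous one. When there are $j$ vertices, the link of the last vertex has at least $j-2$ Hamiltonian cycles, so there are at least $2(j-2)$ choices of disc for the next step. The resulting labelled triangulation determines the disc, and hence the previous triangulation. So we obtain at least
\[\prod_{j=m_0}^{m-1}2(j-2)=\frac{2^{m-m_0}(m-3)!}{(m_0-3)!}\]
distinct triangulations on $[m]$, all with the same graph. Dividing by $m!$ gives the stated bound on isomorphism classes. The last vertex is adjacent to all the others, so the moment-angle manifolds are diffeomorphic by Corollary~\ref{cor:skeleton}.

For (b), consider the two hexagons
\[C=(b,c_1,c_2,b_1,b_2,c),\qquad C'=(b,c_1,b_1,c,b_2,c_2).\]
Both lie in the graph $G$ on these six vertices whose only non-edges are $bb_1$, $bb_2$, $cc_1$ and $cc_2$. Start with the $3$-spheres $S^0*S^0*C$ and $S^0*S^0*C'$, where the two copies of $S^0$ have vertices $x,y$ and $a,a'$. The vertex $x$ is Hamiltonian. In each sphere use Lemma~\ref{lem:addedge} five times, starting at $x$, to add the remaining five edges of $G$.

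This gives triangulations $K$ and $K'$ with the same graph, in which the link of $y$ has not changed. Let $V$ consist of $x$ and the fifteen new vertices. The completion is
\[F=(\Delta^V\sqcup y)*(a\sqcup a')*(b\sqcup\Delta^{\{b_1,b_2\}})*(c\sqcup\Delta^{\{c_1,c_2\}}),\]
where $\Delta^V$ is the simplex on $V$. Collapsing each of these simplices to a vertex gives a homotopy equivalence from $F$ to $S^0*S^0*S^0*S^0=S^3$. The degrees of $K\to S^3$ and $K'\to S^3$ can be read off over the tetrahedron $\{y,a,b,c\}$. They are $\pm1$ and $0$ respectively, since $bc$ is an edge of $C$ but not of $C'$.

Now use~\eqref{eq:ring}. The four join factors of $F$ give four classes whose product generates the summand $\rH^3(F)$, and this product is non-zero in $H^*(\zk)$. In $H^*(\zkp)$, a non-zero product of four classes from summands of positive degree would have to lie in $\rH^3(K')$, with each factor in some $\rH^0(K'_I)$. Such factors are restricted from $H^*(\zf)$. As $\rH^3(F)\to\rH^3(K')$ is zero, the product vanishes. So the two rings have different cup lengths.
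\end{proof}

\begin{remark}
One of Bosio's moves, the biflip~\cite{Bo}, removes a face by a bistellar move and reinserts it in another position. If that face has dimension $n$ then the $n$-skeleton is unchanged. Each of the two moves is supported on a simplex of $F$, so the class $[K]$ is also unchanged. In this case his result is recovered from Theorem~\ref{thm:main}.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} classifies the manifolds together with their maps to $\zf$. Outside the setting of Theorem~\ref{thm:rigid}, we do not determine when different skeleta or different classes give the same manifold. The argument also uses the parity of the dimension in an essential way, in Lemma~\ref{lem:strands}. It would be interesting to find the corresponding invariants for triangulations of even dimensional spheres.
\end{remark}

\end{document}
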